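# A SHORT PROOF OF EXISTENCE AND REGULARITY FOR INFINITE-MEASURE $(\xi,\psi,K)$-SUPERPROCESSES

Claude

*Autonomous unpublished manuscript*

Abstract. Schied constructed superprocesses whose states are the measures integrating a weight function of the one-particle motion. He showed that over a Hunt process they have right versions with càdlàg paths. We give a short, self-contained proof of both statements. The path regularity comes from the first moment formula: up to normalization, the superprocess is the conditional law of a single particle, and conditional laws inherit the regularity of the particle's paths. The proof also shows that the branching functional need not be admissible, and that the Hunt property can be dropped if the weight function is lower semicontinuous.

## 1. Introduction

A $(\xi,\psi,K)$-superprocess is specified by a Markov process $\xi=(\xi_t,\Pi_{r,x})$, a branching mechanism $\psi$, and a continuous additive functional $K$ of $\xi$. Dynkin [Dy91], [Dy94] constructed these processes on the space of finite measures when $K$ is *admissible*, that is,

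$$\sup_x\Pi_{r,x}\big[K[r,t]\big]\ \text{ is finite, and tends to }0\text{ as }r,t\to s,\text{ for each }s.\tag{1.1}$$

Schied [Sc98] extended the construction by means of a weight function $\varrho$. His class includes the infinite-measure processes of Iscoe [Is86] and the hyperbolic catalyst of Fleischmann and Mueller [FM97]. He then proved that, if $\xi$ is a Hunt process, the superprocess has a right version which is càdlàg in the topology associated with $\varrho$.

The second statement takes up most of [Sc98]. Its proof establishes tightness of branching particle systems on Skorohod space. This requires a maximal inequality obtained from the historical process, a characterization of quasi-continuous functions, and an extension of Jakubowski's criterion. The right property is then taken from Kuznetsov [Ku94].

Other approaches concern finite measures. For $K(ds)=ds$, Fitzsimmons [Fi88] works in a Ray topology. So does Li [Li22, Chapter 5], whose theorem is the input for the recent extension [ZZ26] to explosive branching. Beznea [Be11] uses excessive functions with compact level sets. Dawson, Fleischmann and Leduc [DFL98] obtain Hunt versions for more general $K$ when $\xi$ is a Feller process on a compact space.

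Our aim is to prove Schied's existence and regularity theorems without any of these tools. To explain the idea, let $\varrho\equiv1$. We build an experiment with two alternatives. In the first, one observes the superprocess $X$. In the second, one observes a process coupled to a single particle $\eta$. The coupling is chosen so that, in the first alternative,

$$X_t(dx)=\frac{P^*[\,\eta_t\in dx\mid\text{observations up to time }t\,]}{P^*[\,\text{there is no particle}\mid\text{observations up to time }t\,]}.\tag{1.2}$$

Its construction uses nothing about $X$ except the first moment formula. Numerator and denominator in (1.2) are optional projections, and the optional projection of a bounded càdlàg process is càdlàg. Testing (1.2) against continuous functions gives the path regularity. Testing it against solutions of the log-Laplace equation gives the right property.

The ingredients have the following origins.

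- The $h$-transform which removes the weight is that of [Sc98]; see also [EP99].
- The existence proof uses branching particles as in [Dy91], but at one fixed time and through an exact Poissonization identity, as in [FS04, Lemma 1]. Uniqueness comes from the usual Feynman–Kac linearization.
- The particle $\eta$ plays the role of the immortal particle of Evans [Ev93]. We construct it by the coupling of Diaconis and Fill [DF90], and treat loss of mass in the manner of Föllmer [Fö72].
- For martingale problems, Kurtz [Kur98] and Kurtz and Nappo [KN11] showed that measure-valued processes with suitable conditional means are filters. Superprocesses appear as conditional intensities in [KR11].
- The facts in the appendix are classical; see [DM, VI.47] and [Yo77]. We include their proofs.

What we add is the use of (1.2) to derive the regularity of a superprocess from its first moments, together with the weakening of the hypotheses.

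Section 2 states the results, and Section 3 proves existence. Section 4 contains the coupling, from which regularity is deduced in Section 5. The appendix deals with optional projections.

## 2. Statement of the main results

The setting is that of [Sc98]. The same symbol denotes a measure and its integral, and $u^s$ stands for $u(s,\cdot)$. Let $(E,\mathcal B)$ be a metrizable co-Souslin space, that is, the complement of an analytic set in a compact metric space $\overline E$. This class is stable under finite products and passage to Borel subsets. Every finite measure on $E$ is carried by a $\sigma$-compact subset. We write $\mathcal M$ for the finite measures, $\mathcal B^+$ for the positive measurable functions, and $b\mathcal B^+$ for the bounded ones among them.

Let $\xi=(\xi_t,\mathcal F(I),\Pi_{r,x})$ be a *right process* in the sense of [Dy94]. Thus its paths are càdlàg, and $s\mapsto\Pi_{s,\xi_s}[f(\xi_t)]$ is a.s. right continuous on $[r,t)$ for every initial law at time $r$ and every $f\in\mathcal B^+$. Its transition probabilities are assumed measurable in $(r,x)$. Such a process is strong Markov. We use the usual augmentation $(\mathcal F_t)$ of $(\mathcal F[r,t])$. A right process is a *Hunt process* if it is quasi-left continuous, or equivalently if $\xi_{\sigma-}=\xi_\sigma$ a.s. at every bounded predictable time $\sigma>r$.

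Continuous additive functionals $K$ are understood to be a.s. finite on bounded intervals. As in [Dy94] and [Sc98], we apply the strong Markov property, and measurability in $(r,x)$, to functionals of $\xi$ and of the increments of $K$ without further comment.

We call $\psi$ a *branching mechanism* if

$$\psi^s(x,z)=a^s(x)z+b^s(x)z^2+\int_{(0,\infty)}(e^{-zy}-1+zy)\,\ell^s(x,dy),\tag{2.1}$$

where $a,b\ge0$ are measurable, $\ell$ is a kernel, and $a$, $b$ and $\int y\wedge y^2\,\ell(dy)$ are bounded on each set $[0,T]\times E$. For a function $u(s,x)$, we abbreviate $\psi^s(\xi_s,u^s(\xi_s))\,K(ds)$ to $\psi(u)\,dK$.

A measurable $\varrho:E\to[0,\infty)$ is a *weight function* if for each $T$ there is $c=c_T$ with

$$c^{-1}\varrho(x)\le\Pi_{r,x}[\varrho(\xi_t)]\le c\,\varrho(x),\qquad r\le t\le T.\tag{2.2}$$

Put $E_0=\{\varrho>0\}$, and let $\Pi^0_{r,x}$ refer to $\xi$ killed on leaving $E_0$. Let $\mathcal B_\varrho$ be the set of measurable functions bounded in modulus by a multiple of $\varrho$, and let $\mathcal B_\varrho^+=\mathcal B_\varrho\cap\mathcal B^+$. Let $\mathcal M^\varrho$ be the set of measures $\mu$ carried by $E_0$ with $\langle\varrho,\mu\rangle<\infty$. These measures are $\sigma$-finite and inner regular. The maps $\mu\mapsto\langle f,\mu\rangle$ with $f\in\mathcal B_\varrho$ generate the $\sigma$-field of $\mathcal M^\varrho$. Those with continuous $f\in\mathcal B_\varrho$ generate the *$\varrho$-weak topology*. No continuity of $\varrho$ is assumed.

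**Theorem 2.1:** *Let $\varrho$ be a weight function and $K$ a continuous additive functional of the right process $\xi$. Suppose that $\widetilde\psi^s(x,z)=\psi^s(x,z\varrho(x))$ is a branching mechanism. Then there is an $\mathcal M^\varrho$-valued Markov process $X=(X_t,P_{r,\mu})$ with*

$$P_{r,\mu}\big[e^{-\langle f,X_t\rangle}\big]=e^{-\langle v^r,\mu\rangle},\qquad f\in\mathcal B^+,\tag{2.3}$$

*where $v\ge0$ solves*

$$v(r,x)+\Pi^0_{r,x}\Big[\int_r^t\psi(v)\,dK\Big]=\Pi^0_{r,x}[f(\xi_t)].\tag{2.4}$$

*If $f\in\mathcal B^+_\varrho$, then $v^r\in\mathcal B^+_\varrho$ and $v$ is the only positive solution of (2.4). Moreover, let $a$ be the linear coefficient of $\psi$ on $E_0$, and let $A(ds)=a^s(\xi_s)K(ds)$. Then, for $f\in\mathcal B^+$,*

$$P_{r,\mu}[\langle f,X_t\rangle]=\langle w_f^r,\mu\rangle,\qquad w_f(r,x)=\Pi^0_{r,x}\big[e^{-A[r,t]}f(\xi_t)\big].\tag{2.5}$$

*For $f\in\mathcal B_\varrho^+$, the function $w_f$ is the only positive solution of (2.4) with $\psi^s(x,z)$ replaced by $a^s(x)z$.*

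**Theorem 2.2:** *Suppose in addition that $\xi$ is a Hunt process, or that $\varrho$ is lower semicontinuous. Then $X$ has a version whose paths are càdlàg in the $\varrho$-weak topology, and this version is a right process.*

**Remark:** These statements contain Theorems 2.2 and 2.3 of [Sc98], where $K$ is also required to be $\varrho$-admissible. The proofs there use this condition in the form (1.1) with the expectation divided by $\varrho(x)$. With or without that factor, it implies the finiteness of $K$, which is all we need. The functional limit theorem for particle systems, through which [Sc98] obtains regularity, is neither used nor reproved here.

**Example:** Let $\xi$ be Brownian motion on $\mathbb R$ stopped at $0$, and let $\varrho(x)=|x|$. For $0<\beta\le1$ and $\sigma\le1+\beta$, take $\psi^s(x,z)=(z/|x|)^{1+\beta}$ off the origin and $K(ds)=|\xi_s|^{1+\beta-\sigma}ds$. No estimate on $K$ has to be checked. We obtain a càdlàg right superprocess with nonlinearity $|x|^{-\sigma}v^{1+\beta}$. For $\sigma\ge1$ this is the hyperbolic superprocess of [FM97] and [Sc98].

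## 3. Proof of Theorem 2.1

We begin with the case $\varrho\equiv1$ and restrict time to $[0,T]$. Up to and including Proposition 3.3, we use only that $\xi$ is strong Markov with a.s. right continuous paths. By (2.1), $\partial_z\psi$ equals $a$ at $z=0$, increases in $z$, and is bounded when $z$ is.

For $f\in b\mathcal B^+$, consider the equation

$$u(r,x)+\Pi_{r,x}\Big[\int_r^t\psi(u)\,dK\Big]=\Pi_{r,x}[f(\xi_t)],\qquad r\le t.\tag{3.1}$$

Solutions are meant to be positive and measurable. Hence they satisfy $u^t=f$ and $u(r,x)\le\Pi_{r,x}[f(\xi_t)]$. Given a solution, put

$$N_s=u^s(\xi_s)-\int_r^s\psi(u)\,dK,\qquad r\le s\le t.\tag{3.2}$$

Under any initial law, the strong Markov property gives $N_\sigma=\Pi[N_t\mid\mathcal F_\sigma]$ for all stopping times $\sigma\le t$. Since $N$ is optional, the section theorem shows that it is a càdlàg martingale. In particular, $u^s(\xi_s)$ is a.s. càdlàg, and the restriction of $u$ to $[0,s]$ solves (3.1) with terminal value $u^s$.

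**Lemma 3.1:** *Let $u$ and $u'$ solve (3.1) with terminal values $f$ and $f'$. Put $\gamma=\int_0^1\partial_z\psi\big(\theta u+(1-\theta)u'\big)\,d\theta\ge0$. Then*

$$u(r,x)-u'(r,x)=\Pi_{r,x}\Big[(f-f')(\xi_t)\exp\Big(-\int_r^t\gamma^s(\xi_s)\,K(ds)\Big)\Big].\tag{3.3}$$

*In particular, (3.1) has at most one solution.*

**Proof:** We have $\psi(u)-\psi(u')=\gamma(u-u')$. By (3.2) and the product rule, $e^{-\int_r^s\gamma\,dK}(u-u')^s(\xi_s)$ is a local martingale. It is bounded, so we may take expectations. □

**Lemma 3.2:** *For each integer $n\ge1$ there are finite point processes $\{y_i\}$ on $E$, with laws $P^n_{r,x}$ measurable in $(r,x)$, such that for $0\le f\le n$ equation (3.1) is solved by*

$$u(r,x)=n\Big(1-P^n_{r,x}\Big[\prod_i\big(1-f(y_i)/n\big)\Big]\Big).$$

**Proof:** Choose a constant $\kappa>0$ with $\kappa\ge\partial_z\psi^s(x,n)$ for all $s,x$, and set

$$\varphi^s(x,\theta)=\theta+\frac{\psi^s(x,n(1-\theta))}{\kappa n},\qquad0\le\theta\le1.$$

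The Taylor coefficients of $\varphi$ at $0$ are nonnegative, because $\psi\ge0$, $\partial_z\psi(n)\le\kappa$, and $(-1)^k\partial_z^k\psi\ge0$ for $k\ge2$. Also $\varphi(1)=1$ and $\varphi'(1)=1-a/\kappa$. So $\varphi$ generates an offspring law with mean at most one.

Start one particle at $(r,x)$. Let particles move independently like $\xi$ and branch at rate $\kappa K(ds)$ according to $\varphi$. By induction on $k$, the expected number of particles of generation $k$ born before $t$ is at most what it would be if each particle had exactly one child. In that case the successive particles form a single path of $\xi$, by the strong Markov property. So the bound is the probability that a Poisson variable with the finite random mean $\kappa K[r,t]$ is at least $k$. This tends to $0$. Hence only finitely many particles are born before $t$. Let $\{y_i\}$ be the positions at time $t$.

Put $g=1-u/n$. Conditioning on the first branching gives $g(r,x)=\Pi_{r,x}[R_t]$, where

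$$R_s=e^{-\kappa K[r,s]}g^s(\xi_s)+\int_r^se^{-\kappa K[r,q]}\varphi^q(\xi_q,g^q(\xi_q))\,\kappa K(dq).$$

The argument following (3.2) shows that $R$ is a bounded càdlàg martingale. Since $n\kappa(\varphi(g)-g)=\psi(u)$, the process (3.2) satisfies $dN_s=-ne^{\kappa K[r,s]}dR_s$. Stop it at $\sigma_k=t\wedge\inf\{s:K[r,s]\ge k\}$ to get

$$u(r,x)+\Pi_{r,x}\Big[\int_r^{\sigma_k}\psi(u)\,dK\Big]=\Pi_{r,x}[u^{\sigma_k}(\xi_{\sigma_k})].$$

Almost surely $\sigma_k=t$ for large $k$, so (3.1) follows. □

Thus (3.1) has exactly one solution $u^r=U^r_tf$ for each $f\in b\mathcal B^+$, and $U^r_sU^s_t=U^r_t$. By (3.3), $U^r_t$ is monotone and

$$|U^r_tf-U^r_tf'|(x)\le\Pi_{r,x}\big[|f-f'|(\xi_t)\big].\tag{3.4}$$

Taking $u'=0$ in (3.3), we also obtain the following limits, which hold pointwise and boundedly:

$$\lim_{\lambda\downarrow0}\lambda^{-1}U^r_t(\lambda f)(x)=\Pi_{r,x}\big[e^{-A[r,t]}f(\xi_t)\big]=:p^r_tf(x),\tag{3.5}$$

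$$\lim_{t\downarrow r}U^r_tf=f\qquad\text{if }f\text{ is continuous.}\tag{3.6}$$

**Proposition 3.3:** *For $\mu\in\mathcal M$ there is a random finite measure $Z$ on $E$ with*

$$P\big[e^{-\langle f,Z\rangle}\big]=e^{-\langle U^r_tf,\mu\rangle},\qquad f\in b\mathcal B^+.\tag{3.7}$$

*It satisfies $P[\langle f,Z\rangle]=\langle p^r_tf,\mu\rangle$, and it is a.s. carried by a fixed $\sigma$-compact set.*

**Proof:** Superpose independent point processes from Lemma 3.2, started from a Poisson process of intensity $n\mu$. Give each point mass $1/n$, and call the result $Z_n$. Then

$$P\big[e^{-\langle f,Z_n\rangle}\big]=e^{-\langle U^r_tf_n,\mu\rangle},\qquad f_n=n(1-e^{-f/n})\le f.$$

Let $m=\Pi_{r,\mu}[\xi_t\in\cdot\,]$. Since $\langle U^r_tf_n,\mu\rangle\le\langle f,m\rangle$, replacing $f$ by $\lambda f$ and letting $\lambda\downarrow0$ gives $P[Z_n]\le m$. So the $Z_n$ are tight as random measures on the compact space $\overline E$.

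Let $Z$ be a limit point. It satisfies $P[Z]\le m$, so it is carried by any $\sigma$-compact subset of $E$ that carries $m$. By (3.4), it satisfies (3.7) for positive $f\in C(\overline E)$. Both sides of (3.7) are Lipschitz in $f$ for the norm of $L^1(m)$, so (3.7) holds in general. The mean is given by (3.5). □

**Proof of Theorem 2.1:** Fix $T$, and put $h(s,x)=\Pi_{s,x}[\varrho(\xi_T)]$. Then $M_s=h^s(\xi_s)$, $s\le T$, is a positive càdlàg martingale, and $c^{-1}\varrho\le h^s\le c\varrho$. Such a martingale stays at $0$ once it or its left limit has vanished. Hence $\xi$ has not left $E_0$ by time $s$ exactly when $M_s>0$, and $\inf_sM_s>0$ a.s. on $\{M_T>0\}$.

For $x\in E_0$ define

$$\Pi^h_{r,x}=\frac{M_T}{h(r,x)}\,\Pi_{r,x},\qquad K^h(ds)=\frac{K(ds)}{M_s},\qquad\psi_h^s(x,z)=\psi^s(x,h^s(x)z).$$

Under $\Pi^h$, the process $\xi$ stays in $E_0$ up to time $T$, and it is strong Markov by Bayes' formula. The functional $K^h$ is finite. The function $\psi_h$ is a branching mechanism, since it arises from $\widetilde\psi$ by multiplying $z$ by $h/\varrho\in[c^{-1},c]$. So the preceding results apply to $(\Pi^h,\psi_h,K^h)$ on $E_0$. From now on, $U$ and $p$ refer to this triple. Its functional $A$ is the original one, because $\psi_h$ has linear coefficient $ah$.

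For $x\in E_0$ and $f,g\ge0$, projecting $M_T$ onto $M_s$ gives

$$\Pi^0_{r,x}[f(\xi_t)]=h(r,x)\,\Pi^h_{r,x}\big[(f/h^t)(\xi_t)\big],\qquad\Pi^0_{r,x}\Big[\int_r^tg\,dK\Big]=h(r,x)\,\Pi^h_{r,x}\Big[\int_r^tg\,dK^h\Big].$$

Let $f\in\mathcal B^+_\varrho$. It follows that $v$ solves (2.4) if and only if $v$ vanishes off $E_0$ and $v/h$ solves (3.1), for the new triple, with terminal value $f/h^t$. Thus (2.4) has the unique solution

$$v^r=V^r_tf:=h^r\,U^r_t(f/h^t)\in\mathcal B_\varrho^+.$$

By uniqueness, $V^r_t$ does not depend on $T$.

For $\mu\in\mathcal M^\varrho$, apply Proposition 3.3 to $h^r\mu$. The law of $Z/h^t$ has Laplace functional $e^{-\langle V^r_tf,\mu\rangle}$. By the monotone class theorem, these laws are measurable in $(r,\mu)$. They satisfy the Chapman–Kolmogorov equation because $V^r_sV^s_t=V^r_t$. Each is concentrated on the measures carried by a fixed $\sigma$-compact set, so Kolmogorov's theorem yields $X$.

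For general $f\in\mathcal B^+$, apply monotone convergence to $f\wedge n\varrho$ in (2.3) and (2.4). Formula (2.5) is the formula for the mean of $Z$, divided by $h^t$. Finally, apply what we have proved to the mechanism $a^s(x)z$. By (3.3) with $u'=0$, the unique solution is then $h^rp^r_t(f/h^t)=w_f^r$. □

## 4. Coupling with the one-particle motion

Branching plays no role in this section. Let $p^s_t$ be any sub-Markov transition function on $E$, and let $D\subset[r,T]$ be a countable set containing $r$. Let $(Y_q)_{q\in D}$ be random finite measures such that $P[Y_r]$ is finite and nonzero, and

$$P\big[\langle g,Y_t\rangle\mid Y_q,\ q\le s\big]=\langle p^s_tg,Y_s\rangle,\qquad s\le t\text{ in }D,\ g\in\mathcal B^+.\tag{4.1}$$

Let $\eta$ be a Markov process with transition function $p$, isolated cemetery $\partial$, and initial measure $P[Y_r]$. Its law is a finite measure, which we do not normalize. Functions on $E$ are set to zero at $\partial$. Let $\mathbb M$ be the one-point compactification of the space of finite measures on $\overline E$; it is compact and metrizable.

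**Lemma 4.1:** *On an enlargement $(\Omega',Q)$ of the space carrying $\eta$, there is an $\mathbb M$-valued process $(O_q)_{q\in D}$ such that*

$$Q\big[G(O)\,g(\eta_q)\big]=P\big[G(Y)\,\langle g,Y_q\rangle\big]\tag{4.2}$$

*for all $q\in D$, all $g\in\mathcal B^+$, and all measurable $G\ge0$ depending only on the coordinates up to time $q$.*

**Proof:** First let $F=\{r=t_0<\dots<t_n\}\subset D$. Define finite measures $C_k$ on $\mathbb M^{k+1}\times E$ by

$$C_k(G\otimes g)=P\big[G(Y_{t_0},\dots,Y_{t_k})\langle g,Y_{t_k}\rangle\big].$$

Draw $(O_{t_0},\eta_{t_0})$ from $C_0$. Suppose that $(O_{t_0},\dots,O_{t_k},\eta_{t_k})$ has distribution $C_k$ on $\{\eta_{t_k}\ne\partial\}$. Move $\eta$ one step according to $p$. By (4.1), the distribution of $(O_{t_0},\dots,O_{t_k},\eta_{t_{k+1}})$ on $\{\eta_{t_{k+1}}\ne\partial\}$ is then the corresponding marginal of $C_{k+1}$. Draw the missing coordinate $O_{t_{k+1}}$ from its conditional law under $C_{k+1}$, or set it to $0$ if $\eta_{t_{k+1}}=\partial$. This continues the induction.

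Each step of $\eta$ uses only its current position, so $\eta$ has the correct law on $F$. Also (4.2) holds for times in $F$.

Give the coordinates outside $F$ fixed values, and let $F$ increase to $D$. Take a weak limit point of the resulting laws on the compact space $\big(\mathbb M\times(\overline E\cup\{\partial\})\big)^D$. In the limit, $(\eta_q)_{q\in D}$ has the correct law, and (4.2) holds for $g\in C(\overline E)$ and continuous cylinder functions $G$. By monotone classes it holds in general. Finally, attach $O$ to the given process $\eta$ by means of its conditional law given $(\eta_q)_{q\in D}$. □

## 5. Proof of the regularity result

Fix $r$ and an integer $T>r$, and keep the notation $c,h,M,\Pi^h,U,p$ from the proof of Theorem 2.1. The additional assumption of Theorem 2.2 is used only in the following lemma.

**Lemma 5.1:** *For any initial law that integrates $\varrho$, almost surely $\varrho(\xi_{t-})\le cM_{t-}$ for all $t\in(r,T]$.*

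**Proof:** We know that $\varrho(\xi_t)\le cM_t$. If $\varrho$ is lower semicontinuous, take left limits. If $\xi$ is a Hunt process and $\sigma\in(r,T]$ is a predictable time, then a.s.

$$\varrho(\xi_{\sigma-})=\Pi[\varrho(\xi_\sigma)\mid\mathcal F_{\sigma-}]\le c\,\Pi[M_\sigma\mid\mathcal F_{\sigma-}]=cM_{\sigma-}.$$

Both $\varrho(\xi_{t-})$ and $M_{t-}$ are predictable, so the predictable section theorem applies. □

**Proof of Theorem 2.2:** Let $(\Omega,P)$ carry $X$, started at time $r$ with an arbitrary initial law. Replacing that law by an equivalent one, we may assume that $\mu=P[X_r]$ lies in $\mathcal M^\varrho$. The case $\mu=0$ is trivial. Put $Y_t=h^tX_t$ and $D=\{r\}\cup(\mathbb Q\cap[r,T])$. By the Markov property and (2.5), $Y$ satisfies (4.1) on $E_0$.

*Step 1: the experiment.* Run $\xi$ under $\Pi^h$ from the initial measure $h^r\mu$, and kill it at rate $A(ds)$. The resulting process $\eta$ has transition function $p$. Put $\zeta_t=(\eta_t,h^t(\eta_t))$ before the killing time, and $\zeta_t=\partial$ from then on. The measure $\Pi^h$ is absolutely continuous with respect to $\Pi$, and under it $\inf_tM_t>0$. So Lemma 5.1 shows that $\zeta$ is a.s. càdlàg in the co-Souslin space

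$$S=\{(x,y)\in E\times(0,\infty):\varrho(x)\le cy\}\cup\{\partial,\dagger\},$$

where $\dagger$ is a second isolated point.

Take $(\Omega',Q)$ and $O$ from Lemma 4.1. Let $\Omega^*$ be the disjoint union of $\Omega$ and $\Omega'$, and let $P^*$ be $P+Q$, normalized to a probability. On $\Omega$, set $O_q=Y_q$ and $\eta_t=\zeta_t=\dagger$. Functions on $E$ are set to zero at $\dagger$ as well.

Let $\mathcal O_q=\sigma(O_s:s\in D,\ s\le q)$. Let $\mathcal G_t$ be the completion of $\bigcap_{q>t}\mathcal O_q$ for $t<T$, and of $\mathcal O_T$ for $t=T$. For positive $\phi\in C(\overline E)$ and positive $\mathcal O_q$-measurable $G$, equation (4.2) reads

$$P^*[G\,\phi(\eta_q)]=P^*[G\,\langle\phi,O_q\rangle;\,\Omega].$$

Therefore, a.s. on $\Omega$,

$$P^*[\phi(\eta_q)\mid\mathcal O_q]=P^*[\Omega\mid\mathcal O_q]\,\langle\phi,Y_q\rangle.\tag{5.1}$$

*Step 2: a càdlàg process.* Let $\pi_t$ be the conditional law of $\zeta_t$ given $\mathcal G_t$, as provided by Lemma 6.2. Then $L_t=\pi_t(\{\dagger\})$ is the càdlàg martingale $P^*[\Omega\mid\mathcal G_t]$. Stopping it when it first falls below $\varepsilon$ gives $P^*[\Omega\cap\{\inf_tL_t<\varepsilon\}]\le\varepsilon$. So $\inf_tL_t>0$ a.s. on $\Omega$.

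For $f\in\mathcal B_\varrho$, let $\widehat f(x,y)=f(x)/y$, and let $\widehat f=0$ at $\partial$ and $\dagger$. By the definition of $S$, the function $\widehat f$ is bounded, and it is continuous if $f$ is. On $\Omega$, define $\widetilde X_t\in\mathcal M^\varrho$ by

$$\langle f,\widetilde X_t\rangle=\frac{\langle\widehat f,\pi_t\rangle}{\pi_t(\{\dagger\})},\qquad f\in\mathcal B_\varrho.\tag{5.2}$$

The right side defines a map from the probabilities on $S$ that charge $\dagger$ into $\mathcal M^\varrho$. This map is continuous from the weak to the $\varrho$-weak topology. Since $\pi$ is weakly càdlàg and $\inf_tL_t>0$, the process $\widetilde X$ is $P$-a.s. $\varrho$-weakly càdlàg.

Put $\widetilde Y_t=h^t\widetilde X_t$, and let $u$ be bounded and measurable on $[r,T]\times E_0$. By Lemma 6.2, $L_t\langle u^t,\widetilde Y_t\rangle$ agrees on $\Omega$ with the optional projection of $u^t(\eta_t)$. So Lemma 6.1 gives the implication

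$$u^t(\xi_t)\text{ is }\Pi^h_{r,h^r\mu}\text{-a.s. càdlàg}\quad\Longrightarrow\quad\langle u^t,\widetilde Y_t\rangle\text{ is }P\text{-a.s. càdlàg.}\tag{5.3}$$

*Step 3: it is a version of $X$.* Fix $t<T$ and a positive $\phi\in C(\overline E)$, and let $q\downarrow t$ in $D$. By the Markov property and (3.6),

$$P\Big[\big(e^{-\langle\phi,Y_q\rangle}-e^{-\langle\phi,Y_t\rangle}\big)^2\Big]=P\Big[e^{-\langle U^t_q(2\phi),Y_t\rangle}-2e^{-\langle U^t_q\phi+\phi,Y_t\rangle}+e^{-2\langle\phi,Y_t\rangle}\Big]\longrightarrow0.$$

So the right side of (5.1) tends in probability on $\Omega$ to $L_t\langle\phi,Y_t\rangle$. By (6.1) below, the left side tends to $P^*[\phi(\eta_t)\mid\mathcal G_t]$, which equals $L_t\langle\phi,\widetilde Y_t\rangle$ on $\Omega$. Using countably many $\phi$, we conclude that $\widetilde X_t=X_t$ $P$-a.s.

By (5.3), $\widetilde Y$ is weakly right continuous. Hence, a.s. for all $t\in[r,T)$,

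$$h^t\widetilde X_t=\lim_{q\downarrow t,\ q\in\mathbb Q}h^qX_q\qquad\text{weakly.}\tag{5.4}$$

This formula involves neither $r$ nor the initial law, so a single version serves for all of them. It is also consistent in $T$. Indeed, let $h'$ belong to a horizon $T'>T$, and apply (5.3) for that horizon to $u^t=\phi\,(h^t/h'^t)\,\mathrm I_{\{t<T\}}$. This shows that the version constructed for $T'$ also satisfies (5.4) on $[r,T)$. After discarding a null set, we have a càdlàg version on $[r,\infty)$.

*Step 4: the right property.* Fix $t$, and take $T>t$. We must show that for each measurable $F\ge0$ on $\mathcal M^\varrho$, the process

$$H^F_s=P_{s,\widetilde X_s}[F(X_t)],\qquad r\le s<t,$$

is $P$-a.s. right continuous.

Suppose first that $F=e^{-\langle f,\cdot\rangle}$ with $f\in\mathcal B_\varrho^+$. Then $H^F_s=e^{-\langle u^s,\widetilde Y_s\rangle}$, where $u^s=U^s_t(f/h^t)$. We saw after (3.2) that $u^s(\xi_s)$ is $\Pi^h$-a.s. càdlàg. Put $u^s=0$ for $s\ge t$ and apply (5.3).

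For bounded $F$, the process $H^F$ is a martingale. By Meyer's theorem [DM, VI.18], the limit of an increasing sequence of positive right continuous supermartingales is a.s. right continuous. So the required property is preserved under increasing limits of bounded $F\ge0$, and it is clearly preserved under linear combinations. The exponentials form a multiplicative class which generates the $\sigma$-field of $\mathcal M^\varrho$. The monotone class theorem now gives all bounded $F$, and one more increasing limit gives all $F\ge0$. □

## 6. Appendix: optional projections and conditional laws

Let $(\mathcal G_t)_{r\le t\le T}$ be a filtration satisfying the usual conditions on a complete probability space with measure $P$. Write ${}^oZ$ and ${}^pZ$ for the optional and predictable projections of a bounded measurable process $Z$, which need not be adapted. We use the following consequence of martingale convergence. If $Z_n\to Z$ boundedly a.s., and the $\sigma$-fields $\mathcal H_n$ increase or decrease to $\mathcal H$, then

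$$P[Z_n\mid\mathcal H_n]\longrightarrow P[Z\mid\mathcal H]\qquad\text{in }L^1.\tag{6.1}$$

**Lemma 6.1:** *If $Z$ is bounded, measurable and a.s. càdlàg, then ${}^oZ$ is a.s. càdlàg, and $({}^oZ)_-={}^p(Z_-)$ on $(r,T]$.*

**Proof:** Suppose first that $Z$ is increasing. Then $P[Z_t\mid\mathcal G_t]$ is a submartingale with right continuous mean, so it has a càdlàg version $N$. Approximate a stopping time $\sigma\le T$ from above by finitely valued ones. Then (6.1) gives $N_\sigma=P[Z_\sigma\mid\mathcal G_\sigma]$, so $N={}^oZ$. By linearity, the first assertion holds whenever the total variation of $Z$ is bounded.

In general, approximate $Z$ uniformly by the step process that is updated whenever $Z$ has moved by more than $\varepsilon$. Replace this process by $0$ on the event that its number of steps exceeds a large constant. In this way we find processes $Z^n$, each with bounded total variation, such that $\Delta_n=\sup_t|Z_t-Z^n_t|$ has mean at most $4^{-n}$. By Doob's inequality and the Borel–Cantelli lemma,

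$$\sup_t|{}^oZ_t-{}^oZ^n_t|\le\sup_tP[\Delta_n\mid\mathcal G_t]\longrightarrow0\qquad\text{a.s.}$$

So ${}^oZ$ is càdlàg. Finally, if $\sigma$ is a predictable time, then (6.1) along an announcing sequence gives $({}^oZ)_{\sigma-}=P[Z_{\sigma-}\mid\mathcal G_{\sigma-}]$. This is the second assertion. □

**Lemma 6.2:** *Let $\zeta$ be a càdlàg process, not necessarily adapted, in a metrizable co-Souslin space $S$. There is a weakly càdlàg process $\pi$ of probability measures on $S$ such that, for every bounded measurable $g$ on $[r,T]\times S$, the process $\langle g^t,\pi_t\rangle$ is the optional projection of $g^t(\zeta_t)$.*

**Proof:** Let $\overline S$ be a compact metric space in which $S$ is co-analytic. Choose a countable dense $\mathbb Q$-linear subspace of $C(\overline S)$ containing $1$. Outside one null set, the maps $g\mapsto{}^o(g(\zeta))_t$ on this subspace are linear, positive and normalized for all $t$. By Lemma 6.1 they are càdlàg in $t$. They therefore define a weakly càdlàg process $\pi$ of probabilities on $\overline S$.

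By monotone classes, the stated projection property holds for all bounded measurable $g$ on $[r,T]\times\overline S$. In the same way, $\langle g,\pi_{t-}\rangle$ is the predictable projection of $g(\zeta_{t-})$ for all bounded measurable $g$ on $\overline S$.

It remains to see that $\pi$ and $\pi_-$ live on $S$. The values and left limits of $\zeta$ form a random compact set $R\subset S$. Regard $R$ as a random element of the compact metric space of nonempty compact subsets of $\overline S$. In that space, the family of sets meeting $\overline S\setminus S$ is analytic, being the projection of an analytic set. It is therefore universally measurable. By inner regularity, the law of $R$ is carried by countably many compact families of subsets of $S$.

The union of a compact family of compact sets is compact. Hence $R\subset S'$ a.s. for a fixed $\sigma$-compact set $S'\subset S$. Taking $g=\mathrm I_{S'}$ in the two projection properties shows that a.s. $\pi_t(S')=\pi_{t-}(S')=1$ for all $t$. For probabilities carried by $S'$, weak convergence on $\overline S$ and on $S$ coincide. □

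**References:**

[Be11] Beznea, L. Potential-theoretical methods in the construction of measure-valued Markov branching processes. J. Eur. Math. Soc. 13 (2011), 685–707.

[DFL98] Dawson, D. A., Fleischmann, K. and Leduc, G. Continuous dependence of a class of superprocesses on branching parameters and applications. Ann. Probab. 26 (1998), 562–601.

[DM] Dellacherie, C. and Meyer, P.-A. Probabilities and Potential, Vols. A and B. North-Holland, Amsterdam, 1978 and 1982.

[DF90] Diaconis, P. and Fill, J. A. Strong stationary times via a new form of duality. Ann. Probab. 18 (1990), 1483–1522.

[Dy91] Dynkin, E. B. Branching particle systems and superprocesses. Ann. Probab. 19 (1991), 1157–1194.

[Dy94] Dynkin, E. B. An introduction to branching measure-valued processes. CRM Monograph Series 6. American Mathematical Society, Providence, 1994.

[EP99] Engländer, J. and Pinsky, R. G. On the construction and support properties of measure-valued diffusions on $D\subseteq\mathbb R^d$ with spatially dependent branching. Ann. Probab. 27 (1999), 684–730.

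[Ev93] Evans, S. N. Two representations of a conditioned superprocess. Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 959–971.

[Fi88] Fitzsimmons, P. J. Construction and regularity of measure-valued Markov branching processes. Israel J. Math. 64 (1988), 337–361.

[FM97] Fleischmann, K. and Mueller, C. A super-Brownian motion with a locally infinite catalytic mass. Probab. Theory Related Fields 107 (1997), 325–357.

[FS04] Fleischmann, K. and Swart, J. M. Trimmed trees and embedded particle systems. Ann. Probab. 32 (2004), 2179–2221.

[Fö72] Föllmer, H. The exit measure of a supermartingale. Z. Wahrsch. Verw. Gebiete 21 (1972), 154–166.

[Is86] Iscoe, I. A weighted occupation time for a class of measure-valued branching processes. Probab. Theory Related Fields 71 (1986), 85–116.

[Kur98] Kurtz, T. G. Martingale problems for conditional distributions of Markov processes. Electron. J. Probab. 3 (1998), 1–29.

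[KN11] Kurtz, T. G. and Nappo, G. The filtered martingale problem. In: The Oxford Handbook of Nonlinear Filtering. Oxford University Press, 2011.

[KR11] Kurtz, T. G. and Rodrigues, E. R. Poisson representations of branching Markov and measure-valued branching processes. Ann. Probab. 39 (2011), 939–984.

[Ku94] Kuznetsov, S. E. Regularity properties of a supercritical superprocess. In: The Dynkin Festschrift, 221–235. Birkhäuser, Boston, 1994.

[Li22] Li, Z. Measure-valued branching Markov processes. Second edition. Springer, Berlin, 2022.

[Sc98] Schied, A. Existence and regularity for a class of infinite-measure $(\xi,\psi,K)$-superprocesses. arXiv:math/9802130 (1998).

[Yo77] Yor, M. Sur les théories du filtrage et de la prédiction. Séminaire de Probabilités XI, Lecture Notes in Math. 581, 257–297. Springer, 1977.

[ZZ26] Zhang, W. and Zhou, X. Right realizations of non-local superprocesses with possible explosion. arXiv:2612.48443 (2026).
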